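\documentclass[leqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bN}{\mathbf N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\MH}{\mathcal M_H}

\begin{document}

\title[A direct atomic decomposition in the Dunkl setting]{A direct proof of the atomic decomposition\\ for the Hardy space $H^1$\\ in the rational Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 42B30; Secondary 42B25, 35K08}
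\keywords{Dunkl Laplacian, Hardy space, maximal function, atom, hat function}

\begin{abstract}
Consider the Dunkl Laplacian $\Delta$ of a root system in $\RN$ with a nonnegative multiplicity function, and the corresponding measure $dw$. Dziuba\'nski and Hejna proved that the Hardy space $H^1_\Delta$, defined by the nontangential maximal function of $e^{t\Delta}$, is the Coifman--Weiss atomic space of $(\RN,\|\bx-\by\|,dw)$. We give a short proof that goes straight from the maximal function to bounded atoms. One integration by parts in the heat equation controls the integrals of $f$ against Lipschitz bumps, and a stopping time for hat functions produces the atoms. No square functions, tent spaces, Calder\'on reproducing formulas or operator atoms are used, and the construction of the atoms needs no estimate of the heat kernel.
\end{abstract}

\maketitle

\section{Introduction}

Fix a reduced normalized root system $R$ in $\RN$ and a multiplicity function $k\geq0$. They determine the Dunkl Laplacian $\Delta$, the heat semigroup $H_t=e^{t\Delta}$, and the measure
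\[
dw(\bx)=\prod_{\alpha\in R}|\langle\alpha,\bx\rangle|^{k(\alpha)}\,d\bx .
\]
For $f\in L^1(dw)$ put
\[
\MH f(\bx)=\sup_{\|\bx-\by\|<t}|H_{t^2}f(\by)|,
\qquad
\|f\|_{H^1_{{\rm max},H}}=\|\MH f\|_{L^1(dw)}.
\]
The Hardy space $H^1_\Delta$ consists of those $f\in L^1(dw)$ for which this norm is finite. It was studied in the rank one and product cases in \cite{ABDH}, and in general by Anker, Dziuba\'nski and Hejna \cite{ADH}. The latter paper describes it by Riesz transforms, by square functions, and by operator atoms $a=\Delta^mb$, which live on orbits of balls under the reflection group. This note is about the atoms of Coifman and Weiss \cite{CW}, each of which lives on one Euclidean ball.

\begin{definition}
Let $1<q\leq\infty$. We call a measurable function $a$ a \emph{$(1,q)$-atom} if, for some Euclidean ball $B$,
\[
\supp a\subset B,\qquad \|a\|_{L^q(dw)}\leq w(B)^{\frac1q-1},\qquad \int a\,dw=0 .
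\]
\end{definition}

\begin{definition}
The space $H^1_{(1,q)}$ is the set of sums $f=\sum_j\lambda_ja_j$, where the $a_j$ are $(1,q)$-atoms, $\lambda_j\in\mathbb C$ and $\sum_j|\lambda_j|<\infty$. Such sums converge in $L^1(dw)$, since $\|a_j\|_{L^1(dw)}\leq1$. The norm $\|f\|_{H^1_{(1,q)}}$ is the infimum of $\sum_j|\lambda_j|$ over these representations.
\end{definition}

Our purpose is to give a simpler proof of the following result of Dziuba\'nski and Hejna \cite{DH}.

\begin{theorem}\label{teo:main}
Let $1<q\leq\infty$. Then $H^1_\Delta=H^1_{(1,q)}$, and for some $C>0$ and all $f$ in this space,
\begin{equation}\label{eq:main}
C^{-1}\|f\|_{H^1_{(1,q)}}\leq\|f\|_{H^1_{{\rm max},H}}\leq C\|f\|_{H^1_{(1,q)}}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:infty}
The second inequality is routine. In the first one only $q=\infty$ has to be considered, because by H\"older's inequality the size condition for $q=\infty$ implies the others.
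\end{remark}

The proof in \cite{DH} starts from the square function characterization of \cite{ADH}. It applies the atomic decomposition of a tent space and a Calder\'on reproducing formula, and obtains pieces supported on orbits of balls. An improved heat kernel bound, with an additional factor $(1+\|\bx-\by\|/\sqrt t)^{-2}$, shows that each piece is small on the distant balls of the orbit. Chains of balls then give $(1,2)$-atoms, and an iterated Calder\'on--Zygmund decomposition gives $(1,\infty)$-atoms. Recently Dziuba\'nski and Hejna-{\L}y\.zwa \cite{DH2} treated the spaces $H^p$, $0<p\leq1$, defined by square functions, by splitting operator atoms into Euclidean ones. To reach Theorem \ref{teo:main} in that way one still needs the passage from the maximal function to operator atoms made in \cite{ADH}. On the dual side, Guo \cite{Guo} has adapted the iteration of Carleson and Uchiyama to represent BMO functions as balayages for the Dunkl semigroups.

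The proof below uses none of these results, and no theorem on Hardy spaces. It has two steps. In Section \ref{sec:test} we bound the integrals of $f$ against Lipschitz bumps on Euclidean balls by means of an integrable function $f^*$. We do so by moving $\Delta$ from $H_tf$ onto the bump. The reflection terms of $\Delta$ are then Taylor remainders, so the relative position of the balls of an orbit plays no role. In Section \ref{sec:atoms} we run the dyadic stopping time argument with hat functions in place of indicators of cubes. A hat function is a sum of hat functions of half its width. This gives nested partitions of unity on the level sets of $f^*$, and the resulting atoms are bounded from the start.

The general plan, from one maximal function to a grand maximal function and then to atoms, is classical. It is due to Fefferman and Stein \cite{FS}, Coifman \cite{Coifman} and Latter \cite{Latter} for $k\equiv0$, and to Mac\'{\i}as and Segovia \cite{MS} and Uchiyama \cite{Uchiyama} on spaces of homogeneous type. The use of a power $p<1$ in Lemma \ref{lem:average} comes from \cite{FS}. The bound in Lemma \ref{lem:Taylor} is known, and in \cite{DH2} it is combined with the symmetry of $\Delta$ to estimate localized moments of operator atoms. The stopping time is modelled on the atomic decomposition of martingales \cite{Herz}. For earlier uses of splines as substitutes for dyadic martingales see \cite{AH} and \cite{GK}.

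\section{Preliminaries}

The material of this section is known; see \cite{Dunkl}, \cite{Roesler1998}, \cite{Roesler2003} and \cite[Sections 2--4]{ADH}. Constants $C$ may change from line to line. They depend only on $N$, $R$, $k$ and, where it occurs, $q$.

\smallskip
\noindent
{\bf Orbits and the measure.}
The roots satisfy $\|\alpha\|^2=2$, so the reflection in $\alpha^\perp$ is $\sigma_\alpha\bx=\bx-\langle\alpha,\bx\rangle\alpha$. These reflections generate a finite group $G$, which preserves $R$, $k$ and $dw$. Write $B(\bx,r)$ for the open Euclidean ball, and set
\[
\cO(E)=\bigcup_{\sigma\in G}\sigma(E),\qquad
d(\bx,\by)=\min_{\sigma\in G}\|\sigma\bx-\by\|,\qquad
\bN=N+\sum_{\alpha\in R}k(\alpha).
\]
Then $d$ is a pseudometric, and $\cO(B(\bx,r))=\{\by:d(\bx,\by)<r\}$ has measure at most $|G|\,w(B(\bx,r))$. One has $w(B(\bx,r))\sim r^N\prod_{\alpha\in R}(|\langle\alpha,\bx\rangle|+r)^{k(\alpha)}$. Together with the invariance of $dw$, this shows that for $0<t\leq s$ and $d(\bx,\by)\leq s$,
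\begin{equation}\label{eq:growth}
w(B(\bx,s))\leq w(B(\by,2s))\leq C(s/t)^{\bN}w(B(\by,t)).
\end{equation}
For a locally integrable function $g$ let
\[
Mg(\bx)=\sup_{r>0}\frac1{w(B(\bx,r))}\int_{\cO(B(\bx,r))}|g|\,dw .
\]
As a supremum of continuous functions, $Mg$ is lower semicontinuous. Also $Mg(\bx)\leq\sum_{\sigma\in G}M_{\rm HL}g(\sigma\bx)$, where $M_{\rm HL}$ is the Hardy--Littlewood operator of the doubling measure $dw$. Hence $M$ is bounded on $L^q(dw)$ for $1<q\leq\infty$.

\smallskip
\noindent
{\bf Dunkl Laplacian and heat semigroup.}
On smooth functions,
\begin{equation}\label{eq:Laplacian}
\begin{gathered}
\Delta\varphi=\sum_{j=1}^N\partial_j^2\varphi+\sum_{\alpha\in R}k(\alpha)\delta_\alpha\varphi,\\
\delta_\alpha\varphi(\bx)=\frac{\partial_\alpha\varphi(\bx)}{\langle\alpha,\bx\rangle}-\frac{\varphi(\bx)-\varphi(\sigma_\alpha\bx)}{\langle\alpha,\bx\rangle^2}.
\end{gathered}
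\end{equation}
This operator is symmetric:
\begin{equation}\label{eq:symmetry}
\int(\Delta v)\,\varphi\,dw=\int v\,\Delta\varphi\,dw
\qquad\text{for }v\in C^\infty(\RN),\ \varphi\in C_c^\infty(\RN).
\end{equation}
No decay of $v$ is needed, because $v$ can be cut off outside a large ball centered at $0$ without changing either side. For $f\in L^1(dw)$, the function $H_tf(\bx)=\int h_t(\bx,\by)f(\by)\,dw(\by)$ is smooth on $(0,\infty)\times\RN$, and
\begin{equation}\label{eq:heat}
\partial_tH_tf=\Delta H_tf,\qquad \lim_{t\to0}\|H_tf-f\|_{L^1(dw)}=0 .
\end{equation}
The construction of the atoms uses nothing from Dunkl theory beyond \eqref{eq:growth}--\eqref{eq:heat}.

\smallskip
\noindent
{\bf Gaussian bound.}
For the second inequality in \eqref{eq:main} we also need the estimate
\begin{equation}\label{eq:Gauss}
0<h_{t^2}(\by,\bz)+t\|\nabla_{\bz}h_{t^2}(\by,\bz)\|\leq\frac{C}{w(B(\bz,t))}\,e^{-c\,d(\by,\bz)^2/t^2}
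\end{equation}
from \cite[Section 4]{ADH}. For completeness we derive it, with $c=1/16$. By R\"osler's theorems \cite{Roesler1998}, \cite{Roesler1999}, we have $\int h_t(\by,\bz)\,dw(\bz)=1$ and
\begin{equation}\label{eq:Roesler}
h_t(\by,\bz)=c_k^{-1}(2t)^{-\bN/2}\int e^{-A(\bz)^2/(4t)}\,d\mu_{\by}(\eta).
\end{equation}
Here $c_k>0$, $\mu_{\by}$ is a probability measure on the convex hull of the orbit of $\by$, and $A(\bz)=(\|\by\|^2-\|\eta\|^2+\|\bz-\eta\|^2)^{1/2}$. The function $A$ is $1$-Lipschitz in $\bz$. Since $A(\bz)^2$ is affine in $\eta$, we have $A(\bz)\geq d(\by,\bz)$. If $\bz'\in B(\bz,t)$, then $A(\bz')^2\leq2A(\bz)^2+2t^2$, and so
\[
\Big(1+\frac{A(\bz)}t\Big)e^{-A(\bz)^2/(4t^2)}\leq Ce^{-d(\by,\bz)^2/(16t^2)}e^{-A(\bz')^2/(16t^2)}.
\]
Thus the sum in \eqref{eq:Gauss} is at most $Ce^{-d(\by,\bz)^2/(16t^2)}h_{4t^2}(\by,\bz')$. Averaging over $\bz'\in B(\bz,t)$ with respect to $dw$ gives \eqref{eq:Gauss}.

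\section{Estimates for Lipschitz test functions}\label{sec:test}

Let $f\in H^1_\Delta$. Set
\[
p=\frac{2\bN}{2\bN+1},\qquad f^*=\big(M\big((\MH f)^p\big)\big)^{1/p}.
\]
The function $f^*$ is lower semicontinuous, and
\begin{equation}\label{eq:star}
\|f^*\|_{L^1(dw)}\leq C\|\MH f\|_{L^1(dw)},\qquad |f|\leq\MH f\leq f^*\quad\text{a.e.}
\end{equation}
The norm inequality is the boundedness of $M$ on $L^{1/p}(dw)$. The pointwise ones follow from the limit in \eqref{eq:heat} and from Lebesgue's differentiation theorem. In this section we show that $f^*$ dominates the Euclidean grand maximal function of $f$.

\begin{theorem}\label{teo:test}
Suppose that $\supp\varphi\subset B(\bx,r)$ and that $\varphi$ has Lipschitz constant at most $1/r$. Then
\[
\Big|\int f\varphi\,dw\Big|\leq Cw(B(\bx,r))f^*(\bx).
\]
\end{theorem}

We need one lemma on the test function and one on $H_tf$.

\begin{lemma}\label{lem:Taylor}
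If $\varphi\in C_c^\infty(\RN)$, then
\[
\supp\Delta\varphi\subset\cO(\supp\varphi),\qquad
\|\Delta\varphi\|_\infty\leq C\max_{i,j}\|\partial_i\partial_j\varphi\|_\infty .
\]
\end{lemma}

\begin{proof}
The inclusion is read off from \eqref{eq:Laplacian}. The inequality holds because $\sigma_\alpha\bx=\bx-\langle\alpha,\bx\rangle\alpha$, so that by Taylor's formula
\[
\delta_\alpha\varphi(\bx)=\int_0^1(1-s)\,(\partial_\alpha^2\varphi)(\bx-s\langle\alpha,\bx\rangle\alpha)\,ds.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:average}
For $\bx\in\RN$ and $0<t\leq r$,
\[
\int_{\cO(B(\bx,r))}|H_{t^2}f|\,dw\leq C(r/t)^{1/2}w(B(\bx,r))f^*(\bx).
\]
\end{lemma}

\begin{proof}
Let $\by\in\cO(B(\bx,r))$. We have $\MH f\geq|H_{t^2}f(\by)|$ on the ball $B(\by,t)$, and this ball lies in $\cO(B(\bx,2r))$. Hence, by \eqref{eq:growth},
\[
|H_{t^2}f(\by)|^p\leq\frac1{w(B(\by,t))}\int_{\cO(B(\bx,2r))}(\MH f)^p\,dw\leq C(r/t)^{\bN}f^*(\bx)^p .
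\]
Since $\bN(1-p)/p=1/2$, it follows that
\[
|H_{t^2}f(\by)|\leq|H_{t^2}f(\by)|^{1-p}\MH f(\by)^p\leq C(r/t)^{1/2}f^*(\bx)^{1-p}\MH f(\by)^p .
\]
Finally, the integral of $(\MH f)^p$ over $\cO(B(\bx,r))$ is at most $w(B(\bx,r))f^*(\bx)^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:test}]
Fix $\rho\in C_c^\infty(B(0,1))$ with $\rho\geq0$ and $\int\rho(\bz)\,d\bz=1$, and consider the ordinary Euclidean mollification
\[
\varphi_t(\by)=\int\varphi(\by-t\bz)\rho(\bz)\,d\bz,\qquad 0<t\leq r .
\]
It is smooth in $(t,\by)$ and supported in $B(\bx,2r)$. The assumptions on $\varphi$ give
\[
|\varphi_t|\leq1,\qquad|\varphi_t-\varphi|\leq\frac tr,\qquad|\partial_t\varphi_t|\leq\frac1r,\qquad|\partial_i\partial_j\varphi_t|\leq\frac C{rt}.
\]
Put $u(t)=\int(H_{t^2}f)\,\varphi_t\,dw$. By \eqref{eq:heat}, $u(t)\to\int f\varphi\,dw$ as $t\to0$. By \eqref{eq:heat} and \eqref{eq:symmetry},
\[
u'(t)=\int(H_{t^2}f)\,\big(2t\Delta\varphi_t+\partial_t\varphi_t\big)\,dw .
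\]
Lemma \ref{lem:Taylor} shows that $2t\Delta\varphi_t+\partial_t\varphi_t$ is supported in $\cO(B(\bx,2r))$ and bounded by $C/r$. Applying Lemma \ref{lem:average} with radius $2r$, and then doubling, we obtain
\begin{align*}
\Big|\int f\varphi\,dw\Big|&\leq|u(r)|+\int_0^r|u'(t)|\,dt\\
&\leq Cw(B(\bx,r))f^*(\bx)\Big(1+\int_0^r\frac{dt}{\sqrt{rt}}\Big).
\end{align*}
The last integral equals $2$.
\end{proof}

\section{Construction of atoms - proof of Theorem \ref{teo:main}}\label{sec:atoms}

\noindent
{\bf The inclusion $H^1_{(1,q)}\subseteq H^1_\Delta$.}
Here we follow the usual argument, as does \cite{DH}. Let $\|\bx-\by\|<t$, $\bz\in\RN$, and $s=t+d(\bx,\bz)$. Since $d(\by,\bz)\geq s-2t$, the exponential in \eqref{eq:Gauss} is at most $C(t/s)^{\bN+1}$. So \eqref{eq:growth} gives
\begin{equation}\label{eq:cone}
h_{t^2}(\by,\bz)+t\|\nabla_{\bz}h_{t^2}(\by,\bz)\|\leq\frac{Ct}{s\,w(B(\bx,s))}.
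\end{equation}
Summing over the regions $\{\bz:2^nt\leq s<2^{n+1}t\}$, $n\geq0$, we get $\MH g\leq CMg$ for $g\in L^1(dw)$.

Let $a$ be a $(1,q)$-atom with ball $B=B(\bx_0,r)$. H\"older's inequality and the boundedness of $M$ yield
\[
\int_{\cO(B(\bx_0,2r))}\MH a\,dw\leq Cw(B)^{1-\frac1q}\|a\|_{L^q(dw)}\leq C .
\]
Suppose next that $2^nr\leq d(\bx,\bx_0)<2^{n+1}r$ with $n\geq1$. Then $s\geq2^{n-1}r$ for all $\bz\in B$. Using $\int a\,dw=0$, $\|a\|_{L^1(dw)}\leq1$, \eqref{eq:cone} and \eqref{eq:growth}, we find
\[
\MH a(\bx)\leq r\sup_{\|\bx-\by\|<t}\ \sup_{\bz\in B}\|\nabla_{\bz}h_{t^2}(\by,\bz)\|\leq\frac{C2^{-n}}{w(B(\bx_0,2^{n+1}r))}.
\]
Integrating and summing in $n$, we conclude that $\|\MH a\|_{L^1(dw)}\leq C$. Each kernel $h_t$ is bounded, by \eqref{eq:Roesler}. Therefore $f=\sum_j\lambda_ja_j$ in $L^1(dw)$ implies $\MH f\leq\sum_j|\lambda_j|\MH a_j$, and the second inequality in \eqref{eq:main} follows. \qed

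\medskip
\noindent
{\bf A tree of hat functions.}
Let $\Lambda(\bx)=\prod_{i=1}^N\max(1-|x_i|,0)$. This function satisfies the familiar two-scale relation
\begin{equation}\label{eq:two-scale}
\Lambda(\bx)=\sum_{\varepsilon\in\{-1,0,1\}^N}2^{-(|\varepsilon_1|+\dots+|\varepsilon_N|)}\Lambda(2\bx-\varepsilon).
\end{equation}
Indeed, for $N=1$ both sides agree on $\frac12\mathbb Z$ and are affine in between, and the general case follows by taking products.

A \emph{hat} is a function $\psi(\bx)=c\,\Lambda((\bx-\bz)/r)$ with $c,r>0$ and $\bz\in\RN$. Its \emph{cube} is $\{\psi>0\}=\bz+(-r,r)^N$. By \eqref{eq:two-scale}, every hat is the sum of $3^N$ hats, which we call its \emph{children}. Their cubes lie in the cube of $\psi$ and have half its side length.

For $n\geq0$ let $\cT_n$ be the family tree of $\Lambda_n(\bx)=\Lambda(2^{-n}\bx)$. That is, $\cT_n$ is the rooted $3^N$-ary tree whose root carries $\Lambda_n$, and in which the children of a vertex carry the children of its hat. Different vertices may carry the same hat, and \emph{we do not identify them}. Since $\Lambda_n$ is the child of $\Lambda_{n+1}$ with $\varepsilon=0$, we regard $\cT_n$ as a subtree of $\cT_{n+1}$. Set $\cT=\bigcup_n\cT_n$.

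For a vertex $I$ of the countable tree $\cT$, we denote its hat by $\psi_I$, its cube by $Q_I$, and its parent by $I'$. We write $J\preceq I$ if $J$ is $I$ or a descendant of $I$. The ancestors of any vertex form a chain whose cubes increase to $\RN$. For an open set $\Omega\neq\RN$ put
\[
\cW(\Omega)=\{J\in\cT:\ Q_J\subset\Omega,\ Q_{J'}\not\subset\Omega\}.
\]

\begin{lemma}\label{lem:partition}
Let $\Omega\neq\RN$ be open. Then
\begin{align}
\sum_{J\in\cW(\Omega),\,J\preceq I}\psi_J&=\chi_\Omega\psi_I\qquad\text{whenever }Q_{I'}\not\subset\Omega,\label{eq:local}\\
\sum_{J\in\cW(\Omega)}\psi_J&=\chi_\Omega.\label{eq:global}
\end{align}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:local} vanish off $\Omega$, so fix $\bx\in\Omega$. Start with $\psi_I$, and in each round replace every hat whose cube is not contained in $\Omega$ by the sum of its children. After $m$ rounds, $\psi_I$ is the sum of those terms in \eqref{eq:local} that lie at most $m$ generations below $I$, plus hats whose cubes meet $\Omega^c$ and have diameter $2^{-m}\operatorname{diam}Q_I$. For large $m$ the latter hats vanish at $\bx$. This proves \eqref{eq:local}. To get \eqref{eq:global}, apply \eqref{eq:local} to the root of $\cT_n$ for large $n$, and note that $\Lambda_n\to1$ pointwise.
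\end{proof}

For $f\in H^1_\Delta$ and $I\in\cT$ define the average
\[
f_I=\frac{\int f\psi_I\,dw}{\int\psi_I\,dw},\qquad\text{so that}\qquad\int(f-f_I)\psi_I\,dw=0 .
\]

\begin{lemma}\label{lem:hat}
Let $I\in\cT$ and $\bx\in Q_{I'}$. Then $|f_I|\leq Cf^*(\bx)$. Moreover, there is a ball $B$ such that
\begin{equation}\label{eq:hat}
\supp\psi_I\subset B,\qquad\|\psi_I\|_\infty\,w(B)\leq C\int\psi_I\,dw .
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi_I=c\,\Lambda((\cdot-\bz)/r)$ and take $B=B(\bx,5\sqrt Nr)$. This ball contains the closure of $Q_{I'}$, which has diameter $4\sqrt Nr$. We have $\|\psi_I\|_\infty=c$ and $\psi_I\geq2^{-N}c$ on $B(\bz,r/2)$, so \eqref{eq:hat} follows from \eqref{eq:growth}. The Lipschitz constant of $\psi_I$ is at most $c\sqrt N/r$. Hence Theorem \ref{teo:test} applies to $\psi_I/(5Nc)$ and $B$, and gives $|\int f\psi_I\,dw|\leq Cc\,w(B)f^*(\bx)$. Now use \eqref{eq:hat}.
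\end{proof}

\noindent
{\bf From $H^1_\Delta$ to $(1,\infty)$-atoms.}
In view of Remark \ref{rem:infty}, the next proposition completes the proof of Theorem \ref{teo:main}.

\begin{proposition}
If $f\in H^1_\Delta$, then $f\in H^1_{(1,\infty)}$ and
\[
\|f\|_{H^1_{(1,\infty)}}\leq C\|\MH f\|_{L^1(dw)}.
\]
\end{proposition}

\begin{proof}
For $j\in\mathbb Z$ the set $\Omega_j=\{f^*>2^j\}$ is open and has finite measure, so $\Omega_j\neq\RN$. Put $\cW_j=\cW(\Omega_j)$. If $I\in\cW_j$, then $Q_{I'}$ contains a point at which $f^*\leq2^j$. By Lemma \ref{lem:hat},
\begin{equation}\label{eq:stopped}
|f_I|\leq C2^j\qquad\text{for }I\in\cW_j .
\end{equation}
Using \eqref{eq:global}, define
\[
g_j=f-\sum_{I\in\cW_j}(f-f_I)\psi_I=f\chi_{\Omega_j^c}+\sum_{I\in\cW_j}f_I\psi_I .
\]
By \eqref{eq:global} and \eqref{eq:stopped}, these series converge absolutely, both pointwise and in $L^1(dw)$. Together with \eqref{eq:star}, the same formulas give $|g_j|\leq C\min(2^j,f^*)$ a.e. Also $g_j=f$ off $\Omega_j$. By dominated convergence, $g_j\to0$ in $L^1(dw)$ as $j\to-\infty$, and $g_j\to f$ in $L^1(dw)$ as $j\to\infty$.

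Since $\Omega_{j+1}\subset\Omega_j$, for each $J\in\cW_{j+1}$ there is exactly one $I\in\cW_j$ with $J\preceq I$. Therefore
\begin{equation}\label{eq:decomposition}
f=\sum_{j\in\mathbb Z}(g_{j+1}-g_j)=\sum_{j\in\mathbb Z}\sum_{I\in\cW_j}b_{j,I}
\end{equation}
in $L^1(dw)$, where
\[
b_{j,I}=(f-f_I)\psi_I-\sum_{J\in\cW_{j+1},\,J\preceq I}(f-f_J)\psi_J .
\]
Every term here has integral zero, hence $\int b_{j,I}\,dw=0$. Since $Q_{I'}\not\subset\Omega_{j+1}$, formula \eqref{eq:local} allows us to write
\[
b_{j,I}=f\chi_{\Omega_{j+1}^c}\psi_I-f_I\psi_I+\sum_{J\in\cW_{j+1},\,J\preceq I}f_J\psi_J .
\]
By \eqref{eq:star}, \eqref{eq:stopped} and \eqref{eq:local}, it follows that $|b_{j,I}|\leq C2^j\psi_I$ a.e. So \eqref{eq:hat} shows that $b_{j,I}=\lambda_{j,I}a_{j,I}$, where $a_{j,I}$ is a $(1,\infty)$-atom and $\lambda_{j,I}=C2^j\int\psi_I\,dw$. Finally, by \eqref{eq:global},
\[
\sum_{j\in\mathbb Z}\sum_{I\in\cW_j}\lambda_{j,I}=C\sum_{j\in\mathbb Z}2^jw(\Omega_j)\leq2C\|f^*\|_{L^1(dw)} .
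\]
Thus \eqref{eq:decomposition} is an atomic decomposition of $f$, and the required bound follows from \eqref{eq:star}.
\end{proof}

\end{document}
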